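\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A transfer principle for the $A_\alpha$-spectral radius, a conjecture of
Cvetkovi\'c, Rowlinson and Simi\'c, and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cvetkovi\'c, Rowlinson and Simi\'c conjectured in 2007 that the signless Laplacian spectral radius $q$
and the adjacency spectral radius $\lambda$ of a connected graph of order $n\geq4$ satisfy
$q-2\lambda\leq n-2\sqrt{n-1}$. We prove this conjecture by means of a transfer principle: if $n>3k$, then
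a graph of order $n$ whose adjacency spectral radius is at most that of the complete split graph $S_{n,k}$
also has $A_\alpha$-spectral radius at most that of $S_{n,k}$, for every $\alpha\in(0,1)$. The same method
shows that $K_2\vee P_{n-2}$ is the unique planar graph of maximum $A_\alpha$-spectral radius for all
$n\geq9$ and all $\alpha\in(0,1)$, and of maximum signless Laplacian spectral radius for all $n\geq3$.
The last statement was previously known for $n\geq456$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with adjacency matrix $A$ and diagonal degree matrix $D$. We denote the largest
eigenvalues of $A$ and of the signless Laplacian $D+A$ by $\lambda(G)$ and $q(G)$. Nikiforov
\cite{Nikiforov} connected the two matrices by the family $A_\alpha=\alpha D+(1-\alpha)A$. Its largest
eigenvalue $\rho_\alpha(G)$ satisfies $\rho_0=\lambda$ and $2\rho_{1/2}=q$. It is well known that
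$q(G)\geq2\lambda(G)$. This paper concerns the opposite direction: how large can $q(G)$, or
$\rho_\alpha(G)$, be when the order and $\lambda(G)$ are prescribed?

The question appears in the 2007 list of conjectures of Cvetkovi\'c, Rowlinson and Simi\'c \cite{CRS},
and again in the survey of Aouchiche and Hansen \cite{AH}.

\begin{conjecture}[Cvetkovi\'c--Rowlinson--Simi\'c]\label{conj:CRS}
Every connected graph $G$ of order $n\geq4$ satisfies $q(G)-2\lambda(G)\leq n-2\sqrt{n-1}$, with equality
if and only if $G$ is a star.
\end{conjecture}

Feng and Yu \cite{FengYu} proved three other conjectures from that list, and Das and Liu \cite{DasLiu}
gave a partial proof of Conjecture \ref{conj:CRS}. To our knowledge, the full statement has remained open.

The same question arises in spectral Tur\'an theory. Let $S_{n,k}=K_k\vee\overline{K}_{n-k}$ be the
complete split graph, where $\vee$ denotes the join. Many theorems state that $S_{n,k}$ maximizes $\lambda$
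in some class of graphs. Their $A_\alpha$ versions have mostly been proved one at a time, for $n$ large in
terms of $\alpha$; see \cite{CLLYZ,CLZ,LYZ} for trees, clique minors and disjoint cycles. The closest general
result is due to Byrne, Desai and Tait \cite{BDT}. They consider a forbidden family that has linear Tur\'an
number, or that contains a bipartite graph which is one vertex away from a forest. They prove that if
$S_{n,k}$, or $S_{n,k}$ plus an edge, maximizes $\lambda$ for all large $n$, then it also maximizes
$\rho_\alpha$ for each fixed $\alpha\in(0,1)$ and all sufficiently large $n$.

We show that, for $S_{n,k}$, this implication comes from an inequality valid for all graphs. For real $s$
with $1\leq s<n$, let $\rho_\alpha(n,s)$ be the largest eigenvalue of
\[
\begin{bmatrix}
\alpha(n-1)+(1-\alpha)(s-1) & (1-\alpha)(n-s)\\
(1-\alpha)s & \alpha s
\end{bmatrix},
\]
and put $\lambda(n,s):=\rho_0(n,s)$. When $s$ is an integer, this is a quotient matrix of
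$A_\alpha(S_{n,s})$, and $\rho_\alpha(n,s)=\rho_\alpha(S_{n,s})$.

\begin{theorem}\label{thm:transfer}
Let $s$ be a real number with $1\leq s\leq(n-1)/3$, and let $G$ be a graph of order $n$ with
$\lambda(G)\leq\lambda(n,s)$. Then $\rho_\alpha(G)\leq\rho_\alpha(n,s)$ for every $\alpha\in(0,1)$.
Equality holds if and only if $s$ is an integer and $G\cong S_{n,s}$.
\end{theorem}

\begin{corollary}\label{cor:class}
Let $n>3k$, and let $\mathcal G$ be any set of graphs of order $n$ in which $S_{n,k}$ has the maximum
adjacency spectral radius. Then $S_{n,k}$ is the unique member of $\mathcal G$ with maximum $\rho_\alpha$,
for every $\alpha\in(0,1)$.
\end{corollary}

Corollary \ref{cor:class} assumes nothing about the structure of $\mathcal G$, and it applies at each
order separately. For example, Tait's theorem on $K_r$-minor-free graphs \cite{Tait} now extends to
$\rho_\alpha$ with a threshold on $n$ that is independent of $\alpha$. Hong's theorem that $S_{n,3}$
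maximizes $\lambda$ among $K_5$-minor-free graphs \cite{Hong} extends to all $\alpha\in(0,1)$ and all
$n\geq10$. We do not treat the second graph of \cite{BDT}, namely $S_{n,k}$ plus an edge.
Allowing real values of $s$ also lets us settle the conjecture.

\begin{theorem}\label{thm:CRS}
Conjecture \ref{conj:CRS} is true.
\end{theorem}

For joins of a clique with other graphs, the passage from $\lambda$ to $\rho_\alpha$ was left aside in
\cite{BDT}. The best known example is the planar graph $H_n:=K_2\vee P_{n-2}$. Boots and Royle
\cite{BootsRoyle} and Cao and Vince \cite{CaoVince} conjectured that $H_n$ maximizes $\lambda$ among planar
graphs of order $n\geq9$. This was proved for large $n$ by Tait and Tobin \cite{TaitTobin}, and in full by
Liu, Ning and Wang \cite{LNW}. Yu, Wang and Guo \cite{YWG} asked for the maximum of $q$ over planar graphs
and showed that $H_n$ attains it for $n\geq456$. Yu, Kang, Liu and Shan \cite{YKLS} obtained the analogous
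result for $\rho_\alpha$ with $\alpha$ fixed and $n$ sufficiently large. We answer the question of Yu, Wang
and Guo for every order.

\begin{theorem}\label{thm:planar}
\begin{enumerate}
\item[$(1)$] For every $n\geq9$ and every $\alpha\in(0,1)$, the graph $H_n$ is the unique planar graph of
order $n$ with maximum $\rho_\alpha$.
\item[$(2)$] For every $n\geq3$, the graph $H_n$ is the unique planar graph of order $n$ with maximum
signless Laplacian spectral radius.
\end{enumerate}
\end{theorem}

The bound $n\geq9$ in (1) is best possible, since $H_7$ and $H_8$ do not maximize $\lambda$ \cite{LNW}, and
hence do not maximize $\rho_\alpha$ for small $\alpha$.

The paper is arranged as follows. Section \ref{sec:prelim} collects some eigenvector identities and reduces
the comparison of two spectral radii to a comparison of their derivatives at parameters where they coincide.
Section \ref{sec:split} carries out this comparison for complete split graphs and proves Theorem
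\ref{thm:transfer}. In Section \ref{sec:CRS} we deduce Theorem \ref{thm:CRS}. Section \ref{sec:Hn}
estimates the Perron vector of $H_n$, and Section \ref{sec:planar} uses these estimates to prove Theorem
\ref{thm:planar}.

\section{Notation and preliminary results}\label{sec:prelim}

Let $G$ have order $n$. We write $d_v$ for the degree of a vertex $v$, $N[v]$ for its closed neighborhood,
and $\bar d_v:=n-1-d_v$ for its degree in the complement. A vertex is \emph{universal} if $\bar d_v=0$.
The maximum degree is $\Delta(G)$, and $\|\cdot\|$ is the Euclidean norm. A \emph{triangulation} is a
maximal planar graph. We use two results from the literature.

\begin{theorem}[Feng--Yu \cite{FengYu}]\label{thm:FY}
A connected graph $G$ with $n\geq2$ vertices and $m$ edges satisfies $q(G)\leq 2m/(n-1)+n-2$.
\end{theorem}

\begin{theorem}[Liu--Ning--Wang \cite{LNW}]\label{thm:LNW}
Every planar graph $G$ of order $n\geq9$ satisfies $\lambda(G)\leq\lambda(H_n)$.
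\end{theorem}

Theorem \ref{thm:LNW} is needed only for Theorem \ref{thm:planar}. Its proof uses a computer for
$n\leq14$; the arguments below use none.

It is convenient to change the parameter. For $t\geq0$, let $\mu_t(G)$ be the largest eigenvalue of
$A+tD$. Thus $\mu_0=\lambda$, $\mu_1=q$, and $\rho_\alpha=(1-\alpha)\mu_t$ for $t=\alpha/(1-\alpha)$.
For a nonzero vector $\bm x$, put
\[
\tau(\bm x):=\frac{\sum_v d_vx_v^2}{\|\bm x\|^2}.
\]
If $G$ is connected, then $\mu_t(G)$ is a simple eigenvalue. It is therefore differentiable in $t$, and its
derivative is $\tau(\bm x)$, where $\bm x$ is the Perron vector of $A+tD$.

\begin{lemma}\label{lem:crossing}
Let $f$ be differentiable on $[0,\infty)$. Suppose that $f(0)\leq0$, and that $f'(t)<0$ whenever $f(t)=0$.
Then $f(t)<0$ for all $t>0$.
\end{lemma}

\begin{proof}
The hypotheses make $f$ negative on some interval $(0,\varepsilon)$. If $f$ had a positive zero, then at the
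least such zero $t_0$ we would have $f'(t_0)\geq0$, a contradiction.
\end{proof}

We normalize eigenvectors by the sum of their entries. For $t=0$, the identity in (1) and the first identity
in (2) below are those used by Liu, Ning and Wang \cite[Section 3]{LNW}, up to scaling.

\begin{lemma}\label{lem:identities}
Let $\bm x$ be a nonnegative eigenvector of $A+tD$ with eigenvalue $\mu$. Suppose that
$\kappa:=\mu+1-t(n-1)$ is positive, and scale $\bm x$ so that $\sum_vx_v=\kappa$. Then the following hold.
\begin{enumerate}
\item[$(1)$] $\kappa(1-x_v)=\sum_{w\notin N[v]}(x_w+tx_v)$ for every $v$. Consequently
$0\leq\kappa(1-x_v)\leq(1+t)\bar d_v$. If $\bm x$ is positive, then $x_v=1$ exactly when $v$ is universal.
\item[$(2)$] $(1+t)\sum_vd_vx_v=\mu\kappa$ and $(1+t)\sum_v\bar d_vx_v=\kappa\sum_v(1-x_v)$.
\item[$(3)$] $d_v\geq\mu x_v/(1+tx_v)$ for every $v$.
\item[$(4)$] $(1+t)\tau(\bm x)\leq\mu+n-\kappa^2/\|\bm x\|^2$.
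\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalue equation at $v$ can be written as
\[
\mu x_v=t(n-1-\bar d_v)x_v+\kappa-x_v-\sum_{w\notin N[v]}x_w,
\]
which is the identity in (1). It shows that all entries are at most $1$, and the rest of (1) follows.
Summing the eigenvalue equations, and summing (1), gives (2). Since the entries are at most $1$, we have
$\mu x_v\leq td_vx_v+d_v$, which is (3). Finally,
\[
\big((1+t)\tau(\bm x)-\mu\big)\|\bm x\|^2=\bm x^\top(D-A)\bm x=\sum_{uv\in E(G)}(x_u-x_v)^2.
\]
Extending the last sum to all pairs of vertices gives at most $n\|\bm x\|^2-\kappa^2$, and (4) follows.
\end{proof}

\section{Comparing with a complete split graph}\label{sec:split}

Throughout this section $1\leq s\leq(n-1)/3$. Let $\mu_t(n,s)$ be the largest eigenvalue of
\[
B_t=\begin{bmatrix}s-1+t(n-1)&n-s\\ s&ts\end{bmatrix},
\]
so that $\rho_\alpha(n,s)=(1-\alpha)\mu_t(n,s)$ for $t=\alpha/(1-\alpha)$. Fix $t\geq0$, write
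$\mu=\mu_t(n,s)$ and $\kappa=\mu+1-t(n-1)$, and let $(1,y)^\top$ be the Perron vector of $B_t$. Its two
equations say that
\begin{equation}\label{eq:split}
\kappa=s+(n-s)y>0,\qquad \frac{\mu y}{1+ty}=s.
\end{equation}
The row sums of $B_t$ are $(1+t)(n-1)$ and $(1+t)s$. Hence $\mu>(1+t)s$, and $y=s/(\mu-ts)<1$. The left
Perron vector is $(s,(n-s)y)$, so the derivative of $\mu_t(n,s)$ with respect to $t$ is
\[
\tau_0:=\frac{s(n-1)+s(n-s)y^2}{X_0},\qquad\text{where } X_0:=s+(n-s)y^2.
\]

\begin{lemma}\label{lem:split-facts}
We have $\tau_0\geq2s$, and
\begin{equation}\label{eq:split-identities}
(1+t)\tau_0=\mu+n-\frac{\kappa^2}{X_0},\qquad
\tau_0X_0=\frac{\mu\kappa}{1+t}-s(n-s)y(1-y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:split},
\[
(n-s)y^2=y\big(\mu-s+1-t(n-1)\big)=s-y(s-1)-ty(n-1-s)\leq s.
\]
Thus $X_0\leq2s$, and $\tau_0=s+s(n-1-s)/X_0\geq s+(n-1-s)/2\geq2s$.

Multiplying the equation $B_t(1,y)^\top=\mu(1,y)^\top$ on the left by $(s,(n-s)y)$ gives
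$\mu X_0=s(s-1)+2s(n-s)y+t\tau_0X_0$. Therefore
\[
\big((1+t)\tau_0-\mu\big)X_0=s(n-s)(1-y)^2=nX_0-\kappa^2,
\]
which is the first identity. Multiplying instead by $(s,n-s)$ gives
$\mu\kappa=(1+t)\big(s(n-1)+s(n-s)y\big)$, which yields the second.
\end{proof}

The next lemma is the main step. It says that, among all graphs that reach the eigenvalue $\mu$ at the
parameter $t$, the complete split graph has the largest derivative.

\begin{lemma}\label{lem:split-derivative}
Let $G$ be a graph of order $n$, and let $\bm x$ be a nonnegative eigenvector of $A+tD$ with eigenvalue
$\mu=\mu_t(n,s)$. Then $\tau(\bm x)<\tau_0$, unless $s$ is an integer and $G\cong S_{n,s}$.
\end{lemma}

\begin{proof}
Scale $\bm x$ as in Lemma \ref{lem:identities}, and put $X=\|\bm x\|^2$. If $X<X_0$, then Lemma
\ref{lem:identities}(4) and the first identity in \eqref{eq:split-identities} give $\tau(\bm x)<\tau_0$.
So we may assume that $X\geq X_0$.

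The function $g(\xi)=\mu\xi^2/(1+t\xi)$ is strictly convex on $[0,1]$, because
$g''(\xi)=2\mu/(1+t\xi)^3$. By \eqref{eq:split}, we have $g(y)=sy$ and
\[
b:=g'(y)=s\,\frac{2+ty}{1+ty}\leq2s\leq\tau_0 .
\]
Put $p(\xi):=(1-\xi)\big(sy+b(\xi-y)\big)$. Since $g$ lies above its tangent at $y$ and $0\leq x_v\leq1$,
Lemma \ref{lem:identities}(3) gives
\begin{equation}\label{eq:tangent}
d_vx_v(1-x_v)\geq(1-x_v)g(x_v)\geq p(x_v)\qquad\text{for every }v.
\end{equation}
The polynomial $p(\xi)+b\xi^2$ is affine, and $\sum_vx_v=s\cdot1+(n-s)y$. Hence
\[
\sum_vp(x_v)+bX=sp(1)+(n-s)p(y)+bX_0=s(n-s)y(1-y)+bX_0.
\]
Now sum \eqref{eq:tangent}, and use Lemma \ref{lem:identities}(2) and the second identity in
\eqref{eq:split-identities}. We obtain
\[
\sum_vd_vx_v^2\leq\frac{\mu\kappa}{1+t}-\sum_vp(x_v)=\tau_0X_0+b(X-X_0)\leq\tau_0X.
\]
Thus $\tau(\bm x)\leq\tau_0$.

If equality holds, then \eqref{eq:tangent} is an equality for every $v$. So each vertex satisfies either
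$x_v=1$, or both $x_v=y$ and $d_v=s$. Since $\sum_vx_v=s+(n-s)y$, exactly $s$ entries equal $1$. The
corresponding vertices are universal by Lemma \ref{lem:identities}(1), and all other vertices have degree
$s$. Hence $G\cong S_{n,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Equality clearly holds for $S_{n,s}$, so let $G$ be any other graph with $\lambda(G)\leq\lambda(n,s)$. For
a component $C$ of $G$, put $f(t)=\mu_t(C)-\mu_t(n,s)$. Then $f$ is differentiable and $f(0)\leq0$. Suppose
that $f(t)=0$. The Perron vector of $C$, extended by zeros, is a nonnegative eigenvector $\bm x$ of $A+tD$
with eigenvalue $\mu_t(n,s)$. Lemma \ref{lem:split-derivative} gives $f'(t)=\tau(\bm x)-\tau_0<0$. By Lemma
\ref{lem:crossing}, $f(t)<0$ for all $t>0$. This holds for every component, so
$\rho_\alpha(G)<\rho_\alpha(n,s)$ for all $\alpha\in(0,1)$.
\end{proof}

Corollary \ref{cor:class} follows by taking $s=k$.

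\section{Bounding $q-2\lambda$}\label{sec:CRS}

Theorem \ref{thm:transfer} will be applied when $\lambda(G)\geq\sqrt{n-1}$. Smaller values of $\lambda(G)$
are covered by the following simple estimate.

\begin{lemma}\label{lem:small}
Every connected graph $G$ with at least one edge satisfies $q(G)\leq\lambda(G)^2+1$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(G)$, and let $\bm z$ be the Perron vector of $A$. For each edge $uv$, the eigenvalue
equations give $1/\lambda\leq z_u/z_v\leq\lambda$. By the Cauchy--Schwarz inequality, every real vector
$\bm x$ satisfies
\[
(x_u+x_v)^2\leq\Big(\frac{z_u}{z_v}+\frac{z_v}{z_u}\Big)\Big(\frac{z_v}{z_u}x_u^2+\frac{z_u}{z_v}x_v^2\Big)
\leq\Big(\lambda+\frac1\lambda\Big)\Big(\frac{z_v}{z_u}x_u^2+\frac{z_u}{z_v}x_v^2\Big).
\]
Summing over the edges gives $\bm x^\top(D+A)\bm x\leq(\lambda+1/\lambda)\lambda\|\bm x\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CRS}]
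Write $\lambda=\lambda(G)$ and $q=q(G)$. Suppose first that $G$ has a universal vertex $v$, and let $r$ be
the average degree of $G-v$. Theorem \ref{thm:FY} gives $q\leq n+r$. The quotient matrix of the partition
$\{v\}\cup V(G-v)$ gives $2\lambda\geq r+\sqrt{r^2+4(n-1)}$. Hence
\[
q-2\lambda\leq n-\sqrt{r^2+4(n-1)}\leq n-2\sqrt{n-1}.
\]
Equality forces $r=0$, that is, $G$ is a star, and the star does attain equality.

From now on $\Delta(G)\leq n-2$, and we prove strict inequality. Put $s_0=(n-1)/3$. Note that
$\lambda(n,s)$ is the larger root of $\xi^2-(s-1)\xi-s(n-s)$, and that $\lambda(n,1)=\sqrt{n-1}$.
\smallskip

\noindent\emph{Case 1: $\lambda<\sqrt{n-1}$.} Since $\lambda\geq1$, Lemma \ref{lem:small} gives
\[
q-2\lambda\leq(\lambda-1)^2<\big(\sqrt{n-1}-1\big)^2=n-2\sqrt{n-1}.
\]

\noindent\emph{Case 2: $\sqrt{n-1}\leq\lambda\leq\lambda(n,s_0)$.} By continuity, $\lambda=\lambda(n,s)$ for
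some $s\in[1,s_0]$. Then $2\lambda\geq s-1+2\sqrt{s(n-s)}$. The matrix $B_1$ has trace $n+2s-2$ and
determinant $2s(s-1)\geq0$. As $G$ has no universal vertex, Theorem \ref{thm:transfer} gives
$q<\mu_1(n,s)\leq n+2s-2$. Thus
\[
q-2\lambda<n+s-1-2\sqrt{s(n-s)}.
\]
Both $\sqrt{s(n-s)}$ and $\sqrt{n-1}$ are at most $n/2$, and $2(n-1-s)\geq4(n-1)/3\geq n$. Therefore
\[
2\sqrt{s(n-s)}-2\sqrt{n-1}=\frac{2(s-1)(n-1-s)}{\sqrt{s(n-s)}+\sqrt{n-1}}\geq s-1,
\]
and the required inequality follows.
\smallskip

\noindent\emph{Case 3: $\lambda>\lambda(n,s_0)$.} The polynomial $\xi^2-(s_0-1)\xi-s_0(n-s_0)$ takes the
value $-2/9$ at $\xi=(2n-3)/3$, so $\lambda>(2n-3)/3$. Since $q\leq\Delta(G)+\lambda$, we obtain
\[
q-2\lambda\leq n-2-\lambda<\frac{n-3}{3}<n-2\sqrt{n-1}.
\]
With $w=\sqrt{n-1}$, the last step reads $2w^2-6w+5>0$, which holds for all real $w$.
\end{proof}

\section{The Perron vector of $K_2\vee P_{n-2}$}\label{sec:Hn}

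Let $n\geq9$ and $N=n-2$. Fix $t\geq0$, and put $\mu=\mu_t(H_n)$ and $\kappa=\mu+1-t(n-1)$. The eigenvalue
equation at a universal vertex shows that $\kappa>0$. Let $\bm h$ be the Perron vector of $A+tD$ for $H_n$,
scaled as in Lemma \ref{lem:identities}. Its entries at the two universal vertices equal $1$. Denote its
entries along the path by $h_1,\ldots,h_N$, so that $h_1=h_N$ by symmetry. The complementary degrees on the
path are $\bar d_1=\bar d_N=N-2$ and $\bar d_i=N-3$ otherwise. Define
\[
\bar h:=\frac1N\sum_{i=1}^Nh_i,\qquad c:=1-\bar h,\qquad
R:=n-1-\tau(\bm h)=\frac{\sum_i\bar d_ih_i^2}{2+\sum_ih_i^2}.
\]

Write $\lambda=\lambda(H_n)$ and $\rho=\mu/(1+t)$. Since $D-A$ is positive semidefinite, $\rho\geq\lambda$.
The quotient matrix of the partition into the universal vertices and the path shows that $\lambda$ is at
least the larger root of $(\xi-1)(\xi-2+2/N)=2N$. In particular,
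\begin{equation}\label{eq:lambda-lower}
\lambda>5.11\quad\text{if }N=7,\qquad \lambda\geq\sqrt{2N}+\frac{11}{8}\quad\text{if }N\geq8.
\end{equation}
Put $\sigma:=\mu-4t$. Then $\sigma\geq\lambda+t(\lambda-4)\geq\lambda>5$.

\begin{lemma}\label{lem:path}
We have $h_1\leq h_i\leq2/(\sigma-2)$ for all $i$, and
\[
\sum_{i=1}^N(h_i-\bar h)^2\leq\frac{2(N-2)}{N}\,\theta^2c^2,
\qquad\text{where }\ \frac1\theta:=\frac{\rho-4}{h_1}+\frac2N.
\]
\end{lemma}

\begin{proof}
The eigenvalue equations are $\sigma h_i=2+h_{i-1}+h_{i+1}$ for $1<i<N$, together with
$(\sigma+t)h_1=2+h_2$ and its mirror image. Put $y=2/(\sigma-2)$ and $w_i=y-h_i$. Then
\begin{equation}\label{eq:w}
\sigma w_i=w_{i-1}+w_{i+1}\quad(1<i<N),\qquad(\sigma+t)w_1=w_2+(1+t)y.
\end{equation}
Since $\sigma>2$, these equations exclude a negative minimum of $w_i$ at any vertex, and a positive maximum
at an inner vertex. Hence $0\leq w_i\leq w_1$, which is the first assertion.

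Let $p=(\sigma-2)/(1+t)$. Substituting $y=h_1+w_1$ and $w_2\leq w_1$ in the last equation of \eqref{eq:w}
gives $w_1\leq h_1/p$. Summing all $N$ equations gives $\sum_iw_i=2h_1/p$. Consequently
\[
\sum_i(h_i-\bar h)^2=\sum_iw_i^2-\frac1N\Big(\sum_iw_i\Big)^2\leq\Big(2-\frac4N\Big)\frac{h_1^2}{p^2}.
\]
Finally, $1-y=(\sigma-4)/(\sigma-2)=(\rho-4)/p$. Thus
\[
c=1-y+\frac1N\sum_iw_i=\frac{\rho-4+2h_1/N}{p},
\]
that is, $h_1/p=\theta c$.
\end{proof}

\begin{lemma}\label{lem:R}
If $N=7$, then $R<5/2$. If $N\geq8$, then $R\leq N-5$.
\end{lemma}

\begin{proof}
We have $\sum_ih_i=\kappa-2\leq\sigma-1$. Lemma \ref{lem:path} then gives
$\sum_ih_i^2\leq2(\sigma-1)/(\sigma-2)\leq8/3$, and also $h_1^2\leq\frac1N\sum_ih_i^2$. Therefore
\[
R\leq\Big(N-3+\frac2N\Big)\frac{\sum_ih_i^2}{2+\sum_ih_i^2}\leq\frac47\Big(N-3+\frac2N\Big).
\]
The right-hand side equals $120/49$ for $N=7$, and is at most $N-5$ for $N\geq8$.
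\end{proof}

The next lemma bounds the error caused by the two ends of the path.

\begin{lemma}\label{lem:epsilon}
The quantity $\varepsilon:=\sum_{i=1}^N(\bar d_i-R)(h_i-\bar h)^2$ satisfies
$\varepsilon<\min\{1,R\}\,c^2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:path} and \ref{lem:R},
\begin{equation}\label{eq:epsilon}
\varepsilon\leq(N-2-R)\,\frac{2(N-2)}{N}\,\theta^2c^2.
\end{equation}

\noindent\emph{Case 1: $R<1$.} The definition of $R$ gives
$2R=\sum_i(\bar d_i-R)h_i^2\geq N(N-4)h_1^2$. Moreover $\theta<h_1$, since $\rho>5$. As $N\geq7$, inequality
\eqref{eq:epsilon} yields
\[
\varepsilon\leq2(N-2)h_1^2c^2\leq\frac{4(N-2)}{N(N-4)}\,Rc^2<Rc^2.
\]

\noindent\emph{Case 2: $R\geq1$.} By \eqref{eq:epsilon}, it suffices to prove that
\begin{equation}\label{eq:theta-goal}
\frac1{\theta^2}>\frac{2(N-2)(N-3)}{N}=2N-10+\frac{12}{N}.
\end{equation}
From $(\sigma+t)h_1=2+h_2$ and Lemma \ref{lem:path} we get
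\[
h_1\leq\frac{2(\sigma-1)}{\sigma(\sigma-2)}=\frac1\sigma+\frac1{\sigma-2}
\leq\frac{2(\lambda-1)}{\lambda(\lambda-2)}.
\]
Hence
\[
\frac1\theta\geq\frac{\lambda-4}{2}\Big(\lambda-1-\frac1{\lambda-1}\Big)+\frac2N .
\]
For $N=7$, the bound $\lambda>5.11$ gives $1/\theta>2.4$, and $2.4^2>40/7$. For $N\geq8$, put
$a=\sqrt{2N}\geq4$. By \eqref{eq:lambda-lower},
\[
\frac1\theta>\frac12\Big(a-\frac{21}8\Big)\Big(a+\frac18\Big)\geq\frac{7a^2}{40}=\frac{7N}{20}.
\]
The quadratic $(7N/20)^2-2N+17/2$ has negative discriminant, and $2N-10+12/N\leq2N-17/2$. This proves
\eqref{eq:theta-goal}.
\end{proof}

\section{Completion of the proof for planar graphs}\label{sec:planar}

We first recall why $H_n$ is the only triangulation with two universal vertices (see also \cite{LNW}). The
other $n-2$ vertices span $n-3$ edges. They induce no vertex of degree three, as $K_{3,3}$ is not planar,
and no cycle, as $K_2\vee C_\ell$ is not planar. So they induce a path.

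In the following two statements, $n\geq9$, the graph $G\not\cong H_n$ is a triangulation of order $n$, and
we keep the notation of Section \ref{sec:Hn}.

\begin{lemma}\label{lem:degrees}
Let $T=\{v\in V(G):\bar d_v<R\}$. Then $\sum_{v\in T}(R-\bar d_v)\leq2R-\min\{1,R\}$.
\end{lemma}

\begin{proof}
Put $j=|T|$. If $j\leq2$, then the sum is at most $R+\max\{R-1,0\}$, because $G$ has at most one universal
vertex. This is the claimed bound.

Let $j\geq3$. By planarity, at most $3j-6$ edges lie inside $T$, and at most $2n-4$ edges leave $T$. Hence
$\sum_{v\in T}d_v\leq2n+6j-16$, which gives
\[
\sum_{v\in T}(R-\bar d_v)\leq2R-2+(j-2)(R-N+5).
\]
By Lemma \ref{lem:R}, this is at most $2R-1$ if $N\geq8$, or if $N=7$ and $j\leq4$. In the remaining case
$n=9$ and $j\geq5$. All degrees are at least $3$, so $\sum_{v\in T}d_v\leq42-3(9-j)$, that is,
$\sum_{v\in T}\bar d_v\geq5j-15$. Thus
\[
\sum_{v\in T}(R-\bar d_v)\leq2R+\frac52(j-2)-5j+15\leq2R-\frac52.\qedhere
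\]
\end{proof}

\begin{proposition}\label{prop:planar}
Suppose that $\mu_t(G)=\mu_t(H_n)$, and let $\bm x$ be the Perron vector of $A+tD$ for $G$. Then
$\tau(\bm x)<\tau(\bm h)$.
\end{proposition}

\begin{proof}
Scale $\bm x$ so that $\sum_vx_v=\kappa$. We must show that $\sum_v(\bar d_v-R)x_v^2>0$. Consider the identity
\[
\sum_v(\bar d_v-R)x_v^2-\sum_v(\bar d_v-R)(x_v-\bar h)^2
=2\bar h\sum_v(\bar d_v-R)x_v-\bar h^2\sum_v(\bar d_v-R).
\]
The graphs $G$ and $H_n$ have the same order, the same size and the same value of $\kappa$. By Lemma
\ref{lem:identities}(2), the right-hand side therefore takes the same value for $(G,\bm x)$ as for
$(H_n,\bm h)$. For $(H_n,\bm h)$, the first sum on the left is $0$ by the definition of $R$, and the second
is $-2Rc^2+\varepsilon$. Hence
\begin{equation}\label{eq:key}
\sum_v(\bar d_v-R)x_v^2=\sum_v(\bar d_v-R)(x_v-\bar h)^2+2Rc^2-\varepsilon.
\end{equation}

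Only vertices of $T$ contribute negative terms to the sum on the right. We claim that $|x_v-\bar h|\leq c$
for $v\in T$. Since $0\leq x_v\leq1$, this is clear when $\bar h\leq1/2$. When $\bar h>1/2$, it suffices to
show that $1-x_v\leq2c$. Lemma \ref{lem:identities}(2) for $H_n$ gives $\kappa c\geq(1+t)(N-3)\bar h$. Also
$\bar d_v<R<N-3$. So Lemma \ref{lem:identities}(1) for $G$ gives
\[
\kappa(1-x_v)\leq(1+t)(N-3)\leq2(1+t)(N-3)\bar h\leq2\kappa c,
\]
and the claim follows. Combining \eqref{eq:key} with Lemmas \ref{lem:degrees} and \ref{lem:epsilon}, we obtain
\[
\sum_v(\bar d_v-R)x_v^2\geq\Big(2R-\sum_{v\in T}(R-\bar d_v)\Big)c^2-\varepsilon
\geq\min\{1,R\}\,c^2-\varepsilon>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Every planar graph of order $n\geq3$ is a spanning subgraph of a triangulation, and a proper subgraph of a
connected graph has a strictly smaller value of $\mu_t$. So it suffices to compare $H_n$ with a
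triangulation $G\not\cong H_n$.

Let $n\geq9$ and $f(t)=\mu_t(G)-\mu_t(H_n)$. Theorem \ref{thm:LNW} gives $f(0)\leq0$, and Proposition
\ref{prop:planar} gives $f'(t)<0$ whenever $f(t)=0$. By Lemma \ref{lem:crossing}, $f(t)<0$ for all $t>0$.
This proves (1), and also (2) for $n\geq9$.

It remains to prove (2) for $n\leq8$. For $n\leq5$, the only triangulation is $H_n$. For $n=6$, the only
other one is the octahedron, which is $4$-regular. It has $q=8<q(H_6)$, since $H_6$ is irregular with average
degree $4$. For $n=7,8$, take the vectors $(5,5;2,3,3,3,2)$ and $(7,7;2,3,3,3,3,2)$, where the entries at
the universal vertices come first. Their Rayleigh quotients give
\[
q(H_7)\geq\frac{802}{85}>9.43,\qquad q(H_8)\geq\frac{1478}{142}>10.4.
\]
To bound $q(G)$ from above, we use the Collatz--Wielandt inequality: for every positive vector $\bm z$,
\begin{equation}\label{eq:CW}
q(G)\leq\max_v\Big(d_v+\frac1{z_v}\sum_{u\sim v}z_u\Big).
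\end{equation}

Suppose that $\Delta(G)\leq n-2$. Since all degrees are at least $3$ and sum to $6n-12$, we have
\[
\sum_{u\sim v}d_u\leq\min\{(n-2)d_v,\ 3n-9+2d_v\}.
\]
Take $z_v=d_v-1/2$. For $n=7$ and $d_v=3,4,5$, the expression in \eqref{eq:CW} is at most
$8.4$, $9.15$, $9.34$, respectively. For $n=8$ and $d_v=3,4,5,6$, it is at most $9.6$, $10$, $10$, $10.37$.
So $q(G)<q(H_n)$.

Otherwise $G$ is the join of a vertex with a triangulated polygon on the vertices $1,\ldots,n-1$, and this
polygon is not a fan. Up to symmetry, its set of chords is $\{13,35,15\}$ or $\{13,14,46\}$ if $n=7$, and is
$\{27,37,36,46\}$, $\{13,14,15,57\}$ or $\{13,14,16,46\}$ if $n=8$. Let $z_v$ depend only on $d_v$, as in the
table. The last row lists the largest neighbor sum that occurs in these graphs.
\[
\begin{array}{c|cccc|ccccc}
 & \multicolumn{4}{c|}{n=7} & \multicolumn{5}{c}{n=8}\\ \hline
d_v & 3&4&5&6 & 3&4&5&6&7\\
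z_v & 9&13&17&23 & 10&14&18&23&31\\
\max\sum_{u\sim v}z_u & 57&66&75&78 & 72&86&96&101&103
\end{array}
\]
Now \eqref{eq:CW} gives $q(G)\leq5+75/17<9.43$ for $n=7$, and $q(G)\leq6+101/23<10.4$ for $n=8$. In both
cases $q(G)<q(H_n)$, and the theorem is proved.
\end{proof}

\end{document}
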